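\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}

\begin{document}

\title[The Cartan quartic of twistor distributions]{The Cartan quartic of twistor distributions\\ and Einstein 4-manifolds}
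\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bor, Makhmali and Nurowski proved that for a para-K\"ahler-Einstein 4-manifold with non-zero scalar curvature the Cartan quartic of the twistor distribution is a multiple of the anti-self-dual Weyl curvature. We give a closed formula for the Cartan quartic of an arbitrary split-signature metric, which contains their theorem. We then determine all Einstein metrics for which the two quartics are proportional, with no assumption on the scalar curvature, the Petrov types or the symmetries. If the scalar curvature is non-zero, they are exactly the para-K\"ahler and the pseudo-K\"ahler ones. If it is zero, they have parallel self-dual Weyl curvature or belong to an explicit family of conformal pp-waves. As a consequence we classify the Einstein metrics whose twistor distribution has $\mathbf G_2$ symmetry. They are two symmetric spaces and a family of conformal plane waves depending on an arbitrary function.
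\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

This article concerns the \emph{twistor distribution} $\cD$ of an oriented 4-manifold $(M,g)$ of split signature. It is a rank 2 distribution on the circle bundle $\cN_+$ of self-dual null planes, and it depends only on the conformal class of $g$. An and Nurowski \cite{AN1} showed that it is a $(2,3,5)$-distribution on the set $\cN_+^*$ of planes that are not roots of the self-dual Weyl curvature $W^+$. Its fundamental invariant is the \emph{Cartan quartic} $C\in\mathrm{Sym}^4\cD^*$, which vanishes exactly when the local symmetry algebra is split $\mathfrak g_2$ \cite{Ca}.

Two earlier results motivate our work. The first is the main theorem of Bor, Makhmali and Nurowski \cite{BMN}: if $g$ is para-K\"ahler-Einstein with non-zero scalar curvature, then $C$ is, up to a constant, the product of the quartics of $W^+$ and of the anti-self-dual Weyl curvature $W^-$. For general metrics they found that $C$ involves four derivatives of the Weyl curvature. One would like to know why the coincidence occurs and for which other metrics it does.

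The second result concerns the problem, raised in \cite{AN1}, of finding the metrics with $C=0$. Nurowski, Sagerschnig and The \cite{NST} solved it for conformal structures whose symmetries are multiply transitive on $\cN_+$, and decided which of their models contain Einstein metrics.

To state our results, write locally $\mathrm TM=S\otimes S'$, where the spin bundles $S,S'$ have rank 2. Null vectors have the form $o\otimes\pi$, and the self-dual null planes are the planes $S\otimes\pi$. The tensors $W^+$ and $W^-$ are binary quartics $\psi(\pi)$ and $\Psi(o)$, normalized in \eqref{eq:curv} below. The fiber of $\cD$ at $S\otimes\pi$ projects isomorphically onto $S\otimes \pi$, so $C$ is a function of $(o,\pi)$ that is quartic in $o$. We say that \emph{$C$ is a multiple of $W^-$} if $C(\cdot,\pi)\in\RR\Psi$ whenever $\psi(\pi)\ne0$. The multiple may depend on $\pi$ and may be zero.

Let $X$ be differentiation along the null geodesic with velocity $o\otimes\pi$, with both spinors parallel. Put
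\begin{equation}\label{eq:defs}
\Phi=-\tfrac12\mathrm{Ric}(o\otimes\pi,o\otimes\pi),\qquad \ell=\frac{X\psi}{\psi},\qquad Q=\Phi+\tfrac14X\ell-\tfrac1{16}\ell^2 .
\end{equation}

\begin{mainthm}\label{thm:A}
For every split-signature metric, the Cartan quartic of the twistor distribution on $\cN_+^*$ is, up to a universal non-zero constant,
\begin{equation}\label{eq:main}
C=\psi\Psi+\tfrac25\,(X-\tfrac32\ell)(X-\ell)Q-\tfrac{16}{25}\,Q^2 .
\end{equation}
\end{mainthm}

For a para-K\"ahler-Einstein metric $\Phi=\ell=0$, so $C=\psi\Psi$. This is the theorem of \cite{BMN}. Our main result gives the exact range of its conclusion among Einstein metrics. It involves the pp-waves
\begin{equation}\label{eq:pp}
g_H=2\left(\dd w\,\dd y-\dd z\,\dd x-H\,\dd w^2\right),\qquad H=\tfrac{\ve}{2}z^2+A(w,x)\,z+B(w,x),\qquad \ve=\pm1,
\end{equation}
oriented so that $\dd w\wedge\dd z$ is self-dual.

\begin{mainthm}\label{thm:B}
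Let $g$ be an Einstein metric of split signature with $W^+$ nowhere zero. Then $C$ is a multiple of $W^-$ over a dense open subset of $M$ if and only if every point of a dense open subset has a neighborhood on which one of the following holds.
\begin{enumerate}
\item[(i)] $\nabla W^+=0$. In this case $C=\psi\Psi$.
\item[(ii)] $g=(cz+h(w))^{-2}g_H$, where $c$ is a constant and $h''-A_xh+cB_x=0$. Moreover, either $H_{xx}$ is nowhere zero, or $H_{xx}=0$ and $5A_{xww}=8A_x^2$ identically.
\end{enumerate}
The metrics in \emph{(ii)} are Ricci-flat, with $W^+$ of type $N$ and $W^-$ of type $N$ or zero.
\end{mainthm}

In particular, the theorem of \cite{BMN} has the following converse.

\begin{maincor}\label{cor:C}
Let $g$ be Einstein with non-zero scalar curvature and $W^+$ nowhere zero. Then $C$ is a multiple of $W^-$ if and only if $g$ is locally para-K\"ahler or pseudo-K\"ahler, with self-dual K\"ahler form.
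\end{maincor}

The zero multiple settles the problem of \cite{AN1} for Einstein metrics, with no symmetry assumption.

\begin{maincor}\label{cor:D}
Let $g$ be Einstein with $W^+$ nowhere zero. Then $C=0$ if and only if, near every point of a dense open subset, one of the following holds.
\begin{enumerate}
\item[(a)] Up to a constant factor, $g$ is the symmetric metric of $\mathbf{SL}_3(\RR)/\mathbf{GL}_2(\RR)$ or of $\mathbf{SU}_{1,2}/\mathbf U_{1,1}$.
\item[(b)] $g$ is Ricci-flat and conformal to the plane wave $g_H$ with
\[
H=\tfrac\ve2z^2+a\,xz+\tfrac{\ve}{25}\left(8a^2-5a''\right)x^2,\qquad a=a(w).
\]
\end{enumerate}
Every smooth function $a$ occurs.
\end{maincor}

Theorem \ref{thm:A} is proved in \S\ref{sec:formula}. We use Zelenko's description of the Cartan quartic by Jacobi curves of abnormal extremals \cite{Z1,Z2}, an approach initiated by Agrachev. For a twistor distribution these curves are governed by the equation of geodesic deviation. Parts of \eqref{eq:main} were known. The terms containing only $\ell$ form Noth's differential expression, which was found for a class of Pleba\'nski metrics in \cite{AN2}. It also appears in \cite[\S4.3]{BMN}, where one coefficient of $C$ is given in a specially adapted coframe. The $(2,3,5)$-distributions of both kinds of K\"ahler-Einstein metric were studied in \cite{SW}.

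Theorem \ref{thm:B} and its corollaries are proved in \S\ref{sec:einstein}, by comparing the dependence of \eqref{eq:main} on $\pi$ with the Bianchi identity. The two spaces in Corollary \ref{cor:D}(a) and some members of the family (b) were known to have $C=0$, see \cite{BHN,AN2,NST}.

We do not classify the non-Einstein metrics for which $C$ is a multiple of $W^-$. Such metrics exist (Remark \ref{rmk:product}), and Proposition \ref{prop:poles} gives a necessary condition that holds for all of them.

\subsection*{Conventions}
All data are smooth and all arguments are local. The scalar curvature is $R$. A quartic has type $N$ if it is non-zero with a quadruple root. A numerical subscript on a function of spinors denotes derivatives along null geodesics: $F_k=X^kF$.

When we factor $\psi$ or $\Psi$, we work where the root types are locally constant. The linear factors are then smooth, possibly complex, and polynomial identities in $(o,\pi)$ are extended to complex spinors. If $\al$ is a nowhere zero linear form on $S$ or $S'$, then $(\al^k)$ is the set of functions, rational in the spinors, that vanish to order at least $k$ along $\al=0$.

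\section{Null geodesics and the Cartan quartic}\label{sec:formula}

In this section $g$ is any metric of split signature. We fix the structure equations in \S\ref{sec:streq}, prove Theorem \ref{thm:A} in \S\ref{sec:jacobi}, and draw first consequences in \S\ref{sec:first}.

\subsection{Structure equations}\label{sec:streq}
The metric is the product of parallel area forms on $S$ and $S'$. Let $\cF$ be the bundle of pairs of unimodular frames $(o,\iota)$ of $S$ and $(\pi,\eta)$ of $S'$. We write $X,Y,Z$ both for the vectors $o\otimes\pi$, $\iota\otimes\pi$, $o\otimes\eta$ and for their horizontal lifts to $\cF$. The vertical fields $L=\iota\cdot\pa_o$ and $L'=\eta\cdot\pa_\pi$ satisfy
\[
[L,X]=Y,\qquad [L',X]=Z,\qquad [L,L']=0 .
\]
Exchanging $S$ and $S'$ exchanges $(Y,L,\Psi)$ and $(Z,L',\psi)$. We call the result the \emph{mirror} of a statement.

Let $\cR(U,V)=[\nabla_U,\nabla_V]-\nabla_{[U,V]}$. The spinor decomposition of the curvature \cite{PR} gives
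\begin{equation}\label{eq:curv}
\begin{aligned}
\cR(X,Y)o&=\Phi\,\iota-\tfrac12(L\Phi)\,o,&\qquad \cR(X,Y)\pi&=\psi\,\eta-\tfrac14(L'\psi)\,\pi,\\
\cR(X,Z)o&=\Psi\,\iota-\tfrac14(L\Psi)\,o,& \cR(X,Z)\pi&=\Phi\,\eta-\tfrac12(L'\Phi)\,\pi .
\end{aligned}
\end{equation}

A function has \emph{bidegree} $(i,j)$ if it is independent of $\iota,\eta$ and homogeneous of degree $i$ in $o$ and $j$ in $\pi$. For such functions put
\[
\{F,G\}=i_F\,F\,LG-i_G\,G\,LF,\qquad \delta F=i\,YF-XLF=(i+1)YF-LXF .
\]
The bracket is the Jacobian with respect to $o$, and $\delta F$ has bidegree $(i-1,j+1)$. The mirror operations are $\{\,,\}'$ and $\delta'$. By \eqref{eq:curv},
\begin{equation}\label{eq:comm}
[Y,X]F=\tfrac12\{\Phi,F\}+\tfrac14\{\psi,F\}',\qquad [Z,X]F=\tfrac14\{\Psi,F\}+\tfrac12\{\Phi,F\}' .
\end{equation}
The definition of $\delta$ gives
\begin{equation}\label{eq:deltaX}
\delta XF=X\delta F+(i+1)[Y,X]F .
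\end{equation}
The second Bianchi identity, evaluated on $X,Y,Z$, gives
\begin{equation}\label{eq:bianchi}
\delta'\psi=2\,\delta\Phi,\qquad \delta\Psi=2\,\delta'\Phi .
\end{equation}
The functions $X\psi$ and $\delta'\psi$ are the two irreducible components of $\nabla W^+$.

Let $\al$ be a linear form on $S$. The null plane field $\ker\al\otimes S'$ is integrable if and only if $X\al\in(\al)$. We call $\al$ \emph{recurrent} if the line bundle $\ker\al$ is parallel, that is, if $X\al$ and $Y\al$ both lie in $(\al)$.

\begin{lemma}\label{lem:raise}
Let $\al$ be recurrent and $k\ge1$. If $F$ and $\delta F$ lie in $(\al^k)$, then $XF\in(\al^{k+1})$.
\end{lemma}

\begin{proof}
Both $XF$ and $LXF=(i+1)YF-\delta F$ lie in $(\al^k)$. Since $L\al\neq0$ along $\al=0$, the field $L$ lowers a positive order of vanishing by exactly one.
\end{proof}

\subsection{Jacobi curves of the twistor distribution}\label{sec:jacobi}
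Let $\cD$ be a $(2,3,5)$-distribution and $\cD^2=[\cD,\cD]$. The \emph{abnormal extremals} are the characteristic curves of the canonical symplectic form restricted to $(\cD^2)^\perp\setminus0$. Up to scale, they locally form a contact 5-manifold. The preimages of $\cD$ at the points of an extremal $\gamma$ project to a curve of 2-planes in the contact hyperplane $V_\gamma$. This is the \emph{Jacobi curve} of $\gamma$. It consists of the tangent lines of a self-dual curve in $\mathbb PV_\gamma\cong\RR\mathbb P^3$. We use two known facts.

\begin{enumerate}
\item Up to a universal non-zero constant, the Cartan quartic evaluated on the projected velocity of $\gamma$ is the fourth order Wilczynski invariant of this projective curve. This is the main theorem of \cite{Z2}; see \cite[\S\S1--5]{DZ} for this formulation.
\item The projective curve defined by the equation $u''''+(pu')'+qu=0$, with independent variable $\tau$, is self-dual. Its fourth order Wilczynski invariant is $\left(q-\frac3{10}p''-\frac9{100}p^2\right)\dd\tau^4$ \cite{Wi}.
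\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The twistor distribution is spanned by the projections of $X$ and $Y$. By \eqref{eq:curv}, on $\cN_+^*$ the distribution $\cD^2$ is the sum of $\cD$ and the vertical line. Hence $(\cD^2)^\perp$ consists of the pullbacks of the covectors $g(o\otimes\pi,\cdot)$. This identifies $(\cD^2)^\perp\setminus0$ with an open subset of the bundle of null covectors of $M$, and the identification preserves the tautological 1-form. So the abnormal extremals are the null geodesics, and $V_\gamma$ is the space of Jacobi fields orthogonal to $\gamma$ modulo those tangent to it.

Take parallel spin frames along $\gamma$, with affine parameter $t$ and velocity $X$. Write a Jacobi field as $J\equiv u_1Y+u_2Z$ modulo $X$. By \eqref{eq:curv}, the equation $\ddot J=\cR(X,J)X$ reads
\begin{equation}\label{eq:jacobi}
\ddot u_1=\Phi u_1+\Psi u_2,\qquad \ddot u_2=\psi u_1+\Phi u_2 .
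\end{equation}
The variation of the velocity is $\dot J$, so $\pi$ varies by $\dot u_2\eta$ modulo $\pi$. The induced tangent vector of $\cN_+$ therefore lies in $\cD$ exactly when $u_2=\dot u_2=0$. Thus the Jacobi curve is $t\mapsto\{u_2(t)=\dot u_2(t)=0\}$. Up to duality, its projective curve is that of the fourth order equation for $u_2$ obtained from \eqref{eq:jacobi}.

Put $\dd\tau=|\psi|^{1/2}\dd t$ and $U_i=|\psi|^{1/4}u_i$. Since $|\psi|^{1/4}X^2|\psi|^{-1/4}=\Phi-Q$, the system becomes
\[
(\pa_\tau^2-\rho)U_1=\frac{\Psi}{|\psi|}U_2,\qquad(\pa_\tau^2-\rho)U_2=\frac{\psi}{|\psi|}U_1,\qquad \rho=\frac Q{|\psi|}.
\]
Hence $(\pa_\tau^2-\rho)^2U_2=(\Psi/\psi)U_2$. This is the equation in (2) with $p=-2\rho$ and $q=\rho^2-\rho''-\Psi/\psi$. Its invariant is
\[
-\left(\Psi/\psi+\tfrac25\rho''-\tfrac{16}{25}\rho^2\right)\dd\tau^4 .
\]
Finally $\dd\tau^4=\psi^2\dd t^4$ and $\psi^2\rho''=(X-\frac32\ell)(X-\ell)Q$, which gives \eqref{eq:main}.
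\end{proof}

From now on $C$ is normalized by \eqref{eq:main}. In expanded form,
\begin{equation}\label{eq:expanded}
100\,(C-\psi\Psi)=n+40\Phi_2-100\ell\Phi_1-(72\ell_1-68\ell^2)\Phi-64\Phi^2,
\end{equation}
where
\begin{equation}\label{eq:n}
n=10\ell_3-30\ell\ell_2-19\ell_1^2+32\ell^2\ell_1-4\ell^4 .
\end{equation}

\subsection{First consequences and examples}\label{sec:first}

\begin{corollary}\label{cor:parallel}
If $g$ is Einstein and $W^+\neq0$ is parallel, then $C=\psi\Psi$. For $R\ne0$ these metrics are exactly the locally para-K\"ahler or pseudo-K\"ahler Einstein metrics with self-dual K\"ahler form. For $R=0$ they have a parallel spinor in $S'$.
\end{corollary}

\begin{proof}
We have $\Phi=\ell=0$, so $Q=0$. The curvature $W^++\frac R{12}$ of $S'$ is non-zero and takes values in the stabilizer of $\psi$ in $\mathfrak{sl}_2(\RR)$, which has dimension at most one. So it equals $\pm\omega\otimes\omega$ for a self-dual 2-form $\omega$, and $\omega$ is parallel. Taking the trace shows that $\omega$ is null exactly when $R=0$, and then $\pm\omega$ is the square of a parallel spinor. Otherwise a multiple of $\omega$ is a K\"ahler form of one of the two kinds. Conversely, the $W^+$ of a K\"ahler metric of either kind is determined by $R$ and the K\"ahler form, so it is parallel if $R$ is constant.
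\end{proof}

The next result comes from the poles of \eqref{eq:main} at the roots of $\psi$.

\begin{proposition}\label{prop:poles}
Let $g$ be any metric for which $C$ is a multiple of $W^-$, and let $\xi$ be a linear factor of $\psi$. Then on $\xi=0$ the quartic $(X\xi)^4$ is a multiple of $\Psi$. If $W^-$ is not of type $N$, or if $C=0$, then $X\xi\in(\xi)$. In these cases every principal self-dual null plane field, real or complex, is involutive.
\end{proposition}

\begin{proof}
If $\xi$ has multiplicity $e$, the leading pole of $\ell_k$ along $\xi=0$ is $(-1)^kk!\,e\,(X\xi/\xi)^{k+1}$. By \eqref{eq:expanded} and \eqref{eq:n},
\[
100\,\xi^4C\big|_{\xi=0}=-e(e+4)(2e+3)(2e+5)\,(X\xi)^4\big|_{\xi=0},
\]
and the numerical factor is not zero. The function $\psi^4C$ is polynomial in $\pi$, so the hypothesis persists for complex $\pi$. By continuity the left hand side is a multiple of $\Psi$. The remaining claims follow because $X\xi$ is linear in $o$.
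\end{proof}

Now consider a metric $2(\dd w\,\dd y-\dd z\,\dd x-H\,\dd w^2)$ with $H=H(w,z,x)$. It has parallel linear forms $\al$ on $S$ and $\xi$ on $S'$ such that $\dot w=\al\xi$, $\dot x\in(\al)$ and $\dot z\in(\xi)$, where a dot denotes $X$. The geodesic equations include
\[
\ddot w=0,\qquad \ddot x=H_z\dot w^2,\qquad \ddot z=H_x\dot w^2,
\]
and the curvature is
\begin{equation}\label{eq:ppcurv}
\psi=H_{zz}\,\xi^4,\qquad \Psi=H_{xx}\,\al^4,\qquad\Phi=H_{xz}\,\dot w^2,\qquad R=0 .
\end{equation}
For $H$ as in \eqref{eq:pp} we have $\ell=0$ and $Q=A_x\dot w^2$. Hence
\begin{equation}\label{eq:ppC}
\begin{aligned}
C={}&\tfrac25\left(A_{xxx}\,\dot x^2+2A_{xxw}\,\dot x\dot w\right)\dot w^2\\
&+\left(\tfrac75\ve zA_{xx}+\ve B_{xx}+\tfrac25AA_{xx}+\tfrac25A_{xww}-\tfrac{16}{25}A_x^2\right)\dot w^4 ,
\end{aligned}
\end{equation}
which is divisible by $\al^4$. We will recognize these metrics through the following form of the standard pp-wave coordinates, cf.\ \cite{Br}.

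\begin{lemma}\label{lem:pp}
If $S$ and $S'$ both have non-zero parallel sections and $W^+\ne0$ is parallel, then locally $g=g_H$ with $H$ as in \eqref{eq:pp}.
\end{lemma}

\begin{proof}
The product of the two spinors is a parallel null 1-form $\dd w$. Their squares are parallel 2-forms divisible by $\dd w$. Being closed, they equal $\dd w\wedge\dd z$ and $\dd w\wedge\dd x$, and then $g=2(\dd w\,\theta-\dd z\,\dd x)$ for a 1-form $\theta$. The gradient of $w$ is a Killing field $\pa_y$ annihilating $w,z,x$, so $\theta-\dd y$ is a 1-form in $w,z,x$. The equation $\nabla(\dd w\wedge\dd z)=0$ says that $\dd w\wedge\dd\theta=0$. After a shift of $y$ we get $\theta=\dd y-H\dd w$. By \eqref{eq:ppcurv}, $H_{zz}$ is a non-zero constant. Rescaling $z$ and $x$ by reciprocal constants makes it $\pm1$.
\end{proof}

\begin{remark}\label{rmk:product}
Let $g=g_1\oplus(-g_2)$, where $g_1,g_2$ are Riemannian surfaces of constant curvatures $K_1\ne K_2$. Along a pair of unit speed geodesics $\ell=0$, $\Phi=-\frac12(K_1+K_2)$ and $\psi\Psi=\frac14(K_1-K_2)^2$. So $100\,C=(9K_1-K_2)(K_1-9K_2)$, which recovers the ratio $1:3$ for rolling balls, cf.\ \cite{Z1,AN1}. Here $C$ is always a multiple of $W^-$, while $g$ is Einstein only if $K_1=-K_2$.
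\end{remark}

\section{Einstein metrics}\label{sec:einstein}

In this section $g$ is Einstein and $W^+\ne0$. Then $100(C-\psi\Psi)=n$, and $\nabla W^+=0$ is equivalent to $\ell=0$. In \S\ref{sec:bianchi} we work out consequences of the Bianchi identity. We then assume that $C$ is a multiple of $W^-$ and $\ell\neq0$, and show in turn that $W^+$ has type $N$, that $S'$ has a parallel spinor, and that $g$ is conformal to a pp-wave. The main results are deduced in \S\ref{sec:proofs}.

We pass to dense open subsets when needed. So each of the finitely many tensors whose vanishing is discussed vanishes either identically or nowhere on the neighborhood considered.

\subsection{Consequences of the Bianchi identity}\label{sec:bianchi}
For $F$ of bidegree $(i,j)$ put
\[
v=\frac{L'\psi}{4\psi},\qquad m=Xv,\qquad \pa F=L'F-jvF,\qquad DF=ZF-vXF,\qquad KF=\tfrac14\{\Psi,F\}.
\]
Replacing $\eta$ by $\eta+b\pi$ replaces $v$ by $v+b$. Hence $m$, $\pa F$ and $DF$ are independent of $\eta$, and $m$ has bidegree $(1,-1)$. The operators $\pa,D,K$ are derivations, $\pa$ commutes with $K$, and $\pa\psi=K\psi=0$. Since $\Phi=0$, the equations \eqref{eq:comm}--\eqref{eq:bianchi} give
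\begin{gather}
\pa XF=X\pa F+DF+jmF,\qquad DXF=XDF+mXF+KF,\qquad D\psi=m\psi,\label{eq:rules}\\
\delta XF=X\delta F+(i+1)\psi\,\pa F,\qquad \delta\ell=0 .\label{eq:rules2}
\end{gather}
Apply \eqref{eq:rules} successively to $\psi,\ell,\ell_1,\ell_2$, for which $j=4,1,2,3$. The result is
\begin{equation}\label{eq:table}
\begin{aligned}
D\ell&=m_1+\ell m,\\
D\ell_1&=m_2+\ell m_1+2\ell_1m+K\ell,\\
D\ell_2&=m_3+\ell m_2+3\ell_1m_1+3\ell_2m+XK\ell+K\ell_1,\\
\pa\ell&=5m,\\
\pa\ell_1&=6m_1+2\ell m,\\
\pa\ell_2&=7m_2+3\ell m_1+6\ell_1m+K\ell,\\
\pa\ell_3&=8m_3+4\ell m_2+12\ell_1m_1+12\ell_2m+2XK\ell+K\ell_1 .
\end{aligned}
\end{equation}
It follows that
\begin{equation}\label{eq:star}
\delta'\ell=D\ell-X\pa\ell-m\ell=-4m_1,\qquad \pa\left(\ell_1-\tfrac15\ell^2\right)=-\tfrac32\,\delta'\ell,
\end{equation}
and that
\begin{equation}\label{eq:dn}
\begin{aligned}
\pa n&=80m_3-170\ell m_2+(102\ell^2-108\ell_1)m_1+(64\ell\ell_1-30\ell_2-16\ell^3)m+E,\\
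E&=20XK\ell+10K\ell_1-30\ell K\ell .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:root}
Let $\xi$ be a linear factor of $\psi$. Let $\Sigma$ be either $\cF$ or a hypersurface $\al=0$, where $\al$ is a linear form on $S$ with $X\al\in(\al)$. Suppose that $X\xi$ vanishes on $\Sigma\cap\{\xi=0\}$. Then $\ell|_\Sigma$ has no pole along $\xi=0$, and there
\[
\ell_1=\tfrac15\ell^2,\qquad n=-\tfrac7{25}\ell^4 .
\]
\end{lemma}

\begin{proof}
The fields $X$, $L'$ and $Z=[L',X]$ are tangent to $\Sigma$, so we may restrict all functions to $\Sigma$. There $X\xi/\xi$ is regular along $\xi=0$, and hence so are $\ell$, $\delta'\ell$ and $F=\ell_1-\frac15\ell^2$. By \eqref{eq:star}, $\pa F=L'F-2vF$ is regular. As $v$ has a pole, $F$ vanishes on $\xi=0$. The derivation $X$ preserves the ideal of this locus, so on it $\ell_2=\frac2{25}\ell^3$ and $\ell_3=\frac6{125}\ell^4$. Now substitute in \eqref{eq:n}.
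\end{proof}

The next lemma contains the easy half of the Goldberg--Sachs theorem and the Sachs equation \cite{PR}.

\begin{lemma}\label{lem:GS}
Let $\al$ be a multiple factor of $\Psi\ne0$ and put $r=X\Psi/(5\Psi)$. Then $X\al\in(\al)$, and
\[
Y\al\equiv rL\al,\qquad Xr\equiv r^2\qquad \bmod(\al).
\]
So $\al$ is recurrent if and only if $r\in(\al)$. If $\al$ is recurrent and $\Psi=\pm\al^4$, then $R=0$. The mirror statements hold as well.
\end{lemma}

\begin{proof}
Let $e\ge2$ be the multiplicity of $\al$. The Bianchi identity reads $5Y\Psi=LX\Psi$. Its terms of order $e-2$ in $\al$ give $X\al\in(\al)$, so $r$ is regular along $\al=0$. Its terms of order $e-1$ then give $Y\al\equiv rL\al$. The congruence $Xr\equiv r^2$ is the mirror of Lemma \ref{lem:root} with $\Sigma=\cF$.

If $\al$ is recurrent, the curvature $W^-+\frac R{12}$ of $S$ takes values in the stabilizer of a line, so it is a singular endomorphism of $\Lambda^2_-$. If $W^-$ has type $N$, it is nilpotent, and therefore $R=0$.
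\end{proof}

\subsection{The Petrov type of $W^+$}\label{sec:typeN}
From here to the end of \S\ref{sec:reduction} we assume that
\begin{equation}\label{eq:hyp}
n\ \text{is a multiple of}\ \Psi,\qquad \ell\ne0 .
\end{equation}
Since $\pa$ acts only on $\pi$, every $\pa^kn$ is then a multiple of $\Psi$.

\begin{lemma}\label{lem:rec}
If $\al$ is a multiple factor of $\Psi\neq0$ and $\ell\in(\al)$, then $\al$ is recurrent.
\end{lemma}

\begin{proof}
By $\delta\ell=0$ and Lemma \ref{lem:GS} we have $L\ell_1=2Y\ell\equiv2rL\ell$ modulo $(\al)$. Thus $\ell_1-2r\ell$ and its $L$-derivative lie in $(\al)$, so $\ell_1\equiv2r\ell$ modulo $(\al^2)$. Applying $X$ twice gives $\ell_2\equiv6r^2\ell$ and $\ell_3\equiv24r^3\ell$. Hence $n\equiv240\,r^3\ell$ modulo $(\al^2)$. Now $n\in(\al^2)$, while $\ell$ is non-zero and linear in $o$. So $r\in(\al)$.
\end{proof}

\begin{lemma}\label{lem:aligned}
Suppose that $\Psi=\pm\al^4$ and $\ell\in(\al)$. Then $\ell_1,m_1\in(\al^2)$, $\delta m=0$, and $W^+$ has type $N$.
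\end{lemma}

\begin{proof}
By Lemmas \ref{lem:rec} and \ref{lem:GS}, $\al$ is recurrent and $R=0$. Lemma \ref{lem:raise} gives $\ell_1\in(\al^2)$. Then \eqref{eq:table} gives $m\in(\al)$ and $m_1\in(\al^2)$. So $\delta m=2Ym-Lm_1$ lies in $(\al)$. It is independent of $o$, so it vanishes.

On the other hand $Lv=0$, so $\delta m=[Y,X]v$. This is the derivative of $v$ along the action of $\cR(X,Y)$ on the frame $(\pi,\eta)$. Regard $\psi$ as a symmetric 4-linear form and put $\psi^{(1)}=\psi(\pi,\pi,\pi,\eta)$, $\psi^{(2)}=\psi(\pi,\pi,\eta,\eta)$. Since $R=0$, the action is
\[
\pi\mapsto\psi\,\eta-\psi^{(1)}\pi,\qquad \eta\mapsto\psi^{(1)}\eta-\psi^{(2)}\pi .
\]
As $v=\psi^{(1)}/\psi$, we get $\psi\,\delta m=2\big(\psi\psi^{(2)}-(\psi^{(1)})^2\big)$. Thus the Hessian of $\psi$ vanishes, and $\psi$ is a fourth power up to sign.
\end{proof}

\begin{proposition}\label{prop:typeN}
$W^+$ has type $N$. If $W^-$ is not of type $N$, then $m=0$.
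\end{proposition}

\begin{proof}
Suppose first that $W^-$ is not of type $N$; it may be zero. By Proposition \ref{prop:poles}, Lemma \ref{lem:root} applies with $\Sigma=\cF$ to every factor $\xi$ of $\psi$. So $\ell$ is a polynomial, linear in $\pi$, and on $\xi=0$ its fourth power is a multiple of $\Psi$. This forces $\ell\in(\xi)$ for every factor $\xi$. As $\ell\neq0$, there is only one such factor. Thus $\psi=\pm\xi^4$, $\pa\xi=0$ and $5m=\pa\ell=0$.

Now let $\Psi=\pm\al^4$. By Proposition \ref{prop:poles} and Lemma \ref{lem:GS}, Lemma \ref{lem:root} applies with $\Sigma=\{\al=0\}$ to every factor of $\psi$. Since $n|_\Sigma=0$, the restriction $\ell|_\Sigma$ is a linear form in $\pi$ that vanishes at every root of $\psi$. If $\psi$ had two distinct roots, we would have $\ell\in(\al)$, contradicting Lemma \ref{lem:aligned}.
\end{proof}

\subsection{A parallel spinor}\label{sec:spinor}
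Write $\psi=\pm\xi^4$. By the mirror of Lemma \ref{lem:GS}, $X\xi\in(\xi)$, so $\ell$ is a polynomial of bidegree $(1,1)$.

\begin{proposition}\label{prop:m}
In all cases $m=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:typeN} we may assume that $\Psi=\pm\al^4$. Suppose that $m\ne0$.

\emph{Step 1: $\ell\in(\al)$.} On the line $\xi(\pi)=1$, the operator $\pa$ is differentiation with respect to an affine coordinate. So $\pa^2$ kills the product of a power of $\xi$ and a linear form in $\pi$. In particular $\pa m=\frac15\pa^2\ell=0$. Also $\pa m_1=0$, because $m_1=-\frac14\delta'\ell$ is independent of $\pi$.

By Lemma \ref{lem:root} with $\Sigma=\cF$ and by \eqref{eq:hyp}, there is a linear form $b$ on $S'$ with
\[
\ell\equiv\al b,\qquad \ell_1\equiv\tfrac15\al^2b^2\qquad\bmod(\xi).
\]
Hence $m\in(\al)$ and $Km=0$. Moreover $K\ell$ and $K\ell_1$ are divisible by $\xi$. The term $E$ in \eqref{eq:dn} is then quadratic in $\pi$ and divisible by $\xi$, so $\pa^2E=0$. Note also that $K\ell,E\in(\al^3)$ and $Km_1\in(\al^4)$.

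Apply \eqref{eq:rules} to $m,m_1,m_2$, for which $j=-1,0,1$. From $\pa m=\pa m_1=0$ we obtain
\begin{gather*}
Dm=m^2,\qquad Dm_1=3mm_1,\qquad Dm_2=3m_1^2+4mm_2+Km_1,\\
\pa m_2=3mm_1,\qquad \pa m_3=6m_1^2+8mm_2+Km_1 .
\end{gather*}
Differentiating \eqref{eq:dn} with these formulas and \eqref{eq:table} gives, modulo $(\al^4)$,
\begin{align}
\pa^2n&\equiv28\left(-6m_1^2-15mm_2+21\ell mm_1+5\ell_1m^2-4\ell^2m^2\right)+\pa E,\label{eq:d2n}\\
\pa^3n&\equiv840\,m^2\,(3m_1-\ell m).\label{eq:d3n}
\end{align}
Both left hand sides lie in $(\al^4)$, and $m$ vanishes to order exactly one along $\al=0$. So \eqref{eq:d3n} gives
\[
m_1\equiv\tfrac13\ell m,\qquad m_2\equiv\left(\tfrac13\ell_1+\tfrac19\ell^2\right)m\qquad\bmod(\al^2).
\]
Substituting in \eqref{eq:d2n} yields $\frac{56}3\ell^2m^2\in(\al^3)$. Hence $\ell\in(\al)$.

\emph{Step 2: a contradiction.} By Lemmas \ref{lem:rec} and \ref{lem:aligned}, $\al$ is recurrent, $\ell_1,m_1\in(\al^2)$ and $\delta m=0$. Since $\pa m=\pa m_1=0$, \eqref{eq:rules2} gives $\delta m_1=\delta m_2=0$. By Lemma \ref{lem:raise}, $m_2\in(\al^3)$ and $m_3\in(\al^4)$. Also $K\ell=K\ell_1=0$, so $E=0$. Now \eqref{eq:dn} reduces to $\pa n\equiv-30\ell_2m$ modulo $(\al^4)$, whence $\ell_2\in(\al^3)$. It follows that $\delta\ell_1=3Y\ell_1-L\ell_2$ lies in $(\al^2)$. But $\delta\ell_1=2\psi\,\pa\ell=10\psi m$ by \eqref{eq:rules2}, and $m\notin(\al^2)$.
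\end{proof}

The equation $m=0$ says that $\ell\in(\xi)$. By the mirror of Lemma \ref{lem:GS}, $\xi$ is recurrent and $R=0$. The curvature of $S'$ then annihilates $\ker\xi$, which is therefore spanned by a parallel spinor $\pi_0$. Let $\omega$ be the corresponding parallel null 2-form. We have
\begin{equation}\label{eq:f}
W^+=f\,\omega\otimes\omega,\qquad \ell=X\log|f| .
\end{equation}
Since $\ell\in(\xi)$, the function $f$ is constant on the leaves of the parallel plane field $S\otimes\pi_0$. The identities \eqref{eq:table} and \eqref{eq:dn} become
\begin{equation}\label{eq:m0}
\pa\ell=\pa\ell_1=0,\qquad\pa\ell_2=K\ell,\qquad \pa n=E,\qquad\pa^2n=20\,DK\ell .
\end{equation}

\subsection{Reduction to pp-waves}\label{sec:reduction}
A metric with a parallel spinor in $S'$ has the Pleba\'nski form
\[
g=\dd w\,\dd y+\dd z\,\dd x-\Theta_{xx}\,\dd w^2+2\Theta_{xy}\,\dd w\,\dd z-\Theta_{yy}\,\dd z^2,
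\]
see \cite{Br}, \cite[\S3]{Du} and \cite{DP}. The coordinates $x,y$ are affine on the leaves of $S\otimes\pi_0$. When $S$ is identified with the tangent plane of a leaf, $\Psi$ is a non-zero constant multiple of the fourth differential $d^4\Theta$ in $x,y$. The metric is Ricci-flat if and only if
\[
\cH=\Theta_{wy}+\Theta_{zx}+\Theta_{xx}\Theta_{yy}-\Theta_{xy}^2
\]
is affine in $x,y$.

One may take for $(w,z)$ any coordinates on the leaf space with $\omega=\dd w\wedge\dd z$. Indeed, their gradients commute and span the leaves, which defines $x,y$. The equation $\nabla\omega=0$ then reads $\pa_yg_{ww}+\pa_xg_{wz}=\pa_yg_{wz}+\pa_xg_{zz}=0$, which produces $\Theta$. As $\dd f\neq0$, we may therefore assume that $f=f(w)$.

\begin{proposition}\label{prop:Wminus}
$W^-$ has type $N$ or is zero.
\end{proposition}

\begin{proof}
Suppose that $\Psi\neq0$ has at least two distinct complex roots. As a linear form in $o$, $\ell$ vanishes in the direction $\pa_y$. So $K\ell$ is $d^3\Theta_y$ times a non-zero factor that is constant along the leaves. The operator $D$ differentiates along $o\otimes(\eta-v\pi)$, which is a non-zero multiple of $o\otimes\pi_0$. Hence \eqref{eq:hyp} and \eqref{eq:m0} give
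\[
d^4\Theta_y=\kappa\,d^4\Theta
\]
for a function $\kappa$. Differentiating along the leaves shows that $d\kappa\otimes d^4\Theta$ is totally symmetric. Since $d^4\Theta$ is not a multiple of a fourth power, $\kappa=\kappa(w,z)$. Below, polynomials in $x,y$ have coefficients depending on $w,z$, and $G=G(w,z,x)$.

If $\kappa\ne0$, then $\Theta$ is $e^{\kappa y}G$ plus a polynomial of degree at most 3. The coefficient of $e^{2\kappa y}$ in $\cH$ is $\kappa^2(GG_{xx}-G_x^2)$, and it must vanish. So $G$ is exponential in $x$ and $\Psi$ has type $N$, contrary to our assumption.

Thus $\kappa=0$ and $\Theta=G+P$, where $P$ is a polynomial of degree at most 4 with quartic part
\[
P^{(4)}=c_1x^3y+c_2x^2y^2+c_3xy^3+c_4y^4 .
\]
Then $\cH-G_{zx}-G_{xx}P_{yy}$ is a polynomial of degree at most 4 whose quartic part is the Hessian of $P^{(4)}$. If $c_4\ne0$, the coefficient of $y^2$ shows that $G_{xx}$ is a polynomial of degree at most 2. Then $\Theta$ is a polynomial of degree 4 whose quartic part has zero Hessian, and again $\Psi$ has type $N$. So $c_4=0$, and $G_{zx}+G_{xx}P_{yy}$ is affine in $y$. The coefficient of $y^4$ now gives $-9c_3^2=0$, and then that of $x^2y^2$ gives $-12c_2^2=0$.

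It follows that $\Psi$ has a factor $\al$ of multiplicity exactly three, and that $\ell\in(\al)$. In particular $K\ell\neq0$. By Lemma \ref{lem:rec}, $\al$ is recurrent. From \eqref{eq:rules2} and \eqref{eq:m0},
\[
\delta\ell=\delta\ell_1=\delta\ell_2=0,\qquad\delta\ell_3=4\psi K\ell .
\]
Lemma \ref{lem:raise} gives $\ell_k\in(\al^{k+1})$ for $k\le3$, so $n\in(\al^4)$. Being a multiple of $\Psi$, $n$ vanishes. The equation $Xn=0$ then shows that $\ell_4\in(\al^5)$. Therefore $4\psi K\ell=5Y\ell_3-L\ell_4$ lies in $(\al^4)$. This is impossible for a non-zero cubic in $o$.
\end{proof}

Put $\Omega=|f|^{1/4}$ and $\hat g=\Omega^2g$. Since $\Omega$ is constant on the leaves, the formula for the conformal change of the connection shows that $\Omega^3\omega$ is parallel for $\hat g$; this freedom of rescaling is noted in \cite[\S4]{Du}. By \eqref{eq:f}, the self-dual Weyl tensor of $\hat g$, with all indices lowered, is $\pm\Omega^3\omega\otimes\Omega^3\omega$. Thus $\hat g$ has a parallel spinor in $S'$ and parallel $W^+$. It need not be Einstein.

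\begin{proposition}\label{prop:hat}
Locally $\hat g=g_H$ with $H$ as in \eqref{eq:pp}.
\end{proposition}

\begin{proof}
\emph{Step 1: if $\Psi=\pm\al^4$, then $\al$ is recurrent for $\hat g$.} We compute with $g$. Modulo $(\al^4)$,
\[
K\ell\equiv-\tfrac14\ell\,L\Psi,\qquad K\ell_1\equiv-\tfrac12\ell_1L\Psi,\qquad XL\Psi=4Y\Psi\equiv4rL\Psi .
\]
So $E\equiv-\frac52(4\ell_1+8r\ell-3\ell^2)L\Psi$. As $E=\pa n\in(\al^4)$ and $Xr\equiv r^2$, we get, modulo $(\al)$,
\[
\ell_1\equiv\tfrac34\ell^2-2r\ell,\qquad
\ell_2\equiv\tfrac98\ell^3-\tfrac92r\ell^2+2r^2\ell,\qquad
\ell_3\equiv\tfrac{81}{32}\ell^4-\tfrac{27}2r\ell^3+15r^2\ell^2 .
\]
Substitution in \eqref{eq:n} gives
\[
0\equiv n\equiv\tfrac78\,\ell^2(\ell-4r)^2\qquad\bmod(\al).
\]
If $\ell\in(\al)$, then $r\in(\al)$ by Lemma \ref{lem:rec}. So $\ell\equiv4r$ in all cases.

Let $U=o\otimes\pi$ be a section of $\cB=\ker\al\otimes S'$ and let $V=\iota\otimes\pi$. Lemma \ref{lem:GS} says that $\nabla_UU\equiv0$ and $\nabla_VU\equiv-rV$ modulo $\cB$. Since $g(U,V)=0$ and $U\log\Omega=\frac14\ell$, we obtain $\hat\nabla_UU\equiv0$ and $\hat\nabla_VU\equiv(\frac14\ell-r)V=0$. As $\pi$ is arbitrary, $\al$ is recurrent for $\hat g$.

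\smallskip
In the rest of the proof all quantities refer to $\hat g$. The condition that $C$ is a multiple of $W^-$ is conformally invariant, and now $\ell=0$. So by Theorem \ref{thm:A},
\begin{equation}\label{eq:hat}
5\Phi_2-8\Phi^2\ \text{is a multiple of}\ \Psi .
\end{equation}
The parallel spinor gives $R=0$ and $\Phi\in(\xi^2)$. By \eqref{eq:bianchi}, $\delta\Phi=0$. By \eqref{eq:comm} and \eqref{eq:deltaX}, $\delta\Phi_1=\frac34\{\psi,\Phi\}'=0$.

We claim that there is a recurrent $\al$ with $\Psi\in(\al^4)$ and $\Phi\in(\al^2)$. Given the claim, the curvature of $S$ annihilates the parallel line bundle $\ker\al$. So $S$ has a parallel section, and Lemma \ref{lem:pp} finishes the proof.

\emph{Step 2: the claim when $\Psi=\pm\al^4$.} The curvature preserves $\ker\al$, so $\Phi\in(\al)$ by \eqref{eq:curv}. Lemma \ref{lem:raise}, applied twice, gives $\Phi_2\in(\al^3)$. By \eqref{eq:hat}, $\Phi^2\in(\al^3)$. Hence $\Phi\in(\al^2)$.

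\emph{Step 3: the claim when $\Psi=0$.} If $\Phi=0$, then $S$ is flat and any parallel $\al$ will do. Let $\Phi\neq0$. Then $5\Phi_2=8\Phi^2$ shows that $\Phi_1\neq0$. By \eqref{eq:bianchi}, $\delta'\Phi=0$, so the mirror of Lemma \ref{lem:raise} gives $\Phi_1\in(\xi^3)$. Hence $\{\psi,\Phi_1\}'=0$, and \eqref{eq:deltaX} gives $\delta\Phi_2=2\{\Phi,\Phi_1\}$. From $\delta\Phi=0$ we have $XL\Phi=2Y\Phi$ and $3Y\Phi=L\Phi_1$, so
\[
\delta(\Phi^2)=\tfrac43\Phi\,L\Phi_1-2\Phi_1L\Phi=\tfrac23\{\Phi,\Phi_1\}.
\]
Applying $\delta$ to $5\Phi_2=8\Phi^2$ now gives $\{\Phi,\Phi_1\}=0$. This says that $\Phi_1^2/\Phi^3$ is independent of $o$. Hence $\Phi=\pm\al^2\xi^2$ and $\Phi_1\in(\al^3)$ for a linear form $\al$. Then $X\Phi$ and $Y\Phi=\frac13L\Phi_1$ lie in $(\al^2)$, so $\al$ is recurrent.
\end{proof}

\subsection{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:B}]
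Suppose that $C$ is a multiple of $W^-$. Near each point of a dense open set either $\ell=0$, which is case (i), or \eqref{eq:hyp} holds. In the second case Proposition \ref{prop:hat} gives $g=\Omega^{-2}g_H$. In the coordinates of \eqref{eq:pp} we have $\Omega=\Omega(w,z)$, because $\Omega$ is constant on the leaves of $S\otimes\pi_0$.

The metric $\Omega^{-2}g_H$ is Einstein if and only if $X^2\Omega=\Phi\Omega$, where $X$ and $\Phi$ belong to $g_H$. This equation reads
\[
\Omega_{zz}\dot z^2+2\Omega_{zw}\dot z\dot w+(\Omega_{ww}+\Omega_zH_x-A_x\Omega)\,\dot w^2=0 .
\]
Its solutions are $\Omega=cz+h(w)$ with $h''-A_xh+cB_x=0$. Such an $\Omega$ has null gradient and zero Laplacian, so $g$ is Ricci-flat. The Petrov types are read from \eqref{eq:ppcurv}.

Where $H_{xx}\ne0$, the quartic \eqref{eq:ppC} is a multiple of $\Psi=H_{xx}\al^4$. Where $H_{xx}$ vanishes identically, so do $A_{xx}$, $B_{xx}$ and $\Psi$, and \eqref{eq:ppC} vanishes exactly when $5A_{xww}=8A_x^2$. This proves that (ii) holds, and also that (ii) is sufficient. Case (i) is sufficient by Corollary \ref{cor:parallel}.
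\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
If $R\ne0$, case (ii) does not occur. So if $C$ is a multiple of $W^-$, then $\nabla W^+$ vanishes on a dense set, and hence everywhere. Corollary \ref{cor:parallel} gives the rest.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Suppose that $C=0$. In case (i) of Theorem \ref{thm:B} this means $W^-=0$. If $R\neq0$, then $g$ is para-K\"ahler or pseudo-K\"ahler and its whole curvature is determined by $R$ and the K\"ahler form. So it has constant non-zero para-holomorphic or holomorphic sectional curvature, which is (a). If $R=0$, then $S$ is flat, and $g=g_H$ by Corollary \ref{cor:parallel} and Lemma \ref{lem:pp}.

It remains to decide when \eqref{eq:ppC} vanishes. The coefficient of $z\dot w^4$ gives $A_{xx}=0$. Then $A_x=a(w)$, and the only remaining condition is $B_{xx}=\frac{2\ve}{25}(8a^2-5a'')$. The terms of $H$ of degree at most one in $x,z$ are removed by a substitution
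\[
x\mapsto x+x_0(w),\qquad z\mapsto z+z_0(w),\qquad y\mapsto y+z_0'x+x_0'z+y_0(w),
\]
where $x_0''=H_z(w,z_0,x_0)$ and $z_0''=H_x(w,z_0,x_0)$. This gives (b).

Conversely, the metrics in (a) have $C=\psi\Psi=0$, and those in (b) have $C=0$ by \eqref{eq:ppC}. For any $a$ and any non-vanishing solution of $h''=ah$, the metric $h^{-2}g_H$ is Ricci-flat.
\end{proof}

\begin{remark}
The conformal classes in Corollary \ref{cor:D}(b) form an infinite-dimensional family. Suppose that $\Omega^2g_H$ also has parallel $W^+$. Then the plane field $S\otimes\pi_0$ is parallel for both metrics, so $\Omega$ is constant on its leaves. Both $\Omega^3\omega$ and $\Omega\omega$ are then parallel for $\Omega^2g_H$, so $\Omega$ is constant. Hence the Ricci tensor $-2a\,\dd w^2$ of $g_H$ is an invariant of the oriented conformal class. It determines $a$ up to a constant factor and an affine change of $w$.
\end{remark}

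\begin{thebibliography}{BMN}

\bibitem[AN1]{AN1} D.~An and P.~Nurowski, \emph{Twistor space for rolling bodies}, Comm. Math. Phys. \textbf{326} (2014), 393--414.

\bibitem[AN2]{AN2} D.~An and P.~Nurowski, \emph{Symmetric $(2,3,5)$ distributions, an interesting ODE of 7th order and Pleba\'nski metric}, J. Geom. Phys. \textbf{126} (2018), 93--100.

\bibitem[BHN]{BHN} G.~Bor, L.~Hern\'andez Lamoneda and P.~Nurowski, \emph{The dancing metric, $G_2$-symmetry and projective rolling}, Trans. Amer. Math. Soc. \textbf{370} (2018), 4433--4481.

\bibitem[BMN]{BMN} G.~Bor, O.~Makhmali and P.~Nurowski, \emph{Para-K\"ahler-Einstein 4-manifolds and non-integrable twistor distributions}, Geom. Dedicata \textbf{216} (2022), article 9; arXiv:2009.05975.

\bibitem[Br]{Br} R.~L.~Bryant, \emph{Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor}, S\'emin. Congr. \textbf{4}, Soc. Math. France, 2000, 53--94.

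\bibitem[Ca]{Ca} \'E.~Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{27} (1910), 109--192.

\bibitem[DZ]{DZ} B.~Doubrov and I.~Zelenko, \emph{Geometry of rank 2 distributions with nonzero Wilczynski invariants and affine control systems with one input}, arXiv:1301.2797.

\bibitem[Du]{Du} M.~Dunajski, \emph{Anti-self-dual four-manifolds with a parallel real spinor}, Proc. R. Soc. Lond. A \textbf{458} (2002), 1205--1222.

\bibitem[DP]{DP} M.~Dunajski and M.~Przanowski, \emph{Null K\"ahler structures, symmetries and integrability}, arXiv:gr-qc/0310005.

\bibitem[NST]{NST} P.~Nurowski, K.~Sagerschnig and D.~The, \emph{Conformal structures with $G_2$-symmetric twistor distribution}, Anal. Math. Phys. \textbf{15} (2025), article 49; arXiv:2411.01936.

\bibitem[PR]{PR} R.~Penrose and W.~Rindler, \emph{Spinors and space-time}, Vols. 1 and 2, Cambridge University Press, 1984 and 1986.

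\bibitem[SW]{SW} K.~Sagerschnig and T.~Willse, \emph{The geometry of almost Einstein $(2,3,5)$ distributions}, SIGMA \textbf{13} (2017), article 004.

\bibitem[Wi]{Wi} E.~J.~Wilczynski, \emph{Projective differential geometry of curves and ruled surfaces}, Teubner, Leipzig, 1906.

\bibitem[Z1]{Z1} I.~Zelenko, \emph{On variational approach to differential invariants of rank two distributions}, Differential Geom. Appl. \textbf{24} (2006), 235--259.

\bibitem[Z2]{Z2} I.~Zelenko, \emph{Fundamental form and the Cartan tensor of $(2,5)$-distributions coincide}, J. Dyn. Control Syst. \textbf{12} (2006), 247--276; arXiv:math/0402195.

\end{thebibliography}

\end{document}
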